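\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{dummy}{anything}[section]
\newtheorem{Lemma}[dummy]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{ccote}[dummy]{}

\newcommand{\bbr}{{\mathbb R}}
\newcommand{\bbz}{{\mathbb Z}}
\newcommand{\bbf}{{\mathbb F}}
\newcommand{\calc}{{\mathcal C}}
\newcommand{\cha}{\calc^n_d}
\newcommand{\shod}{\dot{\mathcal S}}
\newcommand{\unm}{\{1,\dots,n\}}
\newcommand{\unmi}{\{1,\dots,n-1\}}

\title{An elementary proof of Walker's conjecture\\ for chains in $\bbr^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Farber, Hausmann and Sch\"utz showed that, for $d\geq 3$ and generic dominated
lengths, the ${\rm mod}\,2$ cohomology ring of a space of chains in $\bbr^d$
determines its equivariant diffeomorphism type. We give a short proof in which
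one explicit homotopy replaces Morse theory and Gaussian elimination replaces
Gubeladze's theorem on monoid rings. It works over any nonzero commutative ring.
\end{abstract}

\begin{center}
{\small MSC classes: 55R80, 57R19}
\end{center}

\section*{Introduction}

Fix a {\it length-vector} $\ell=(\ell_1,\dots,\ell_n)\in\bbr^n_{>0}$, and let
$e_1=(1,0,\dots,0)\in\bbr^d$. The broken lines from $0$ to $\ell_ne_1$ with
successive side lengths $\ell_1,\dots,\ell_{n-1}$ form the {\it chain space}
$$
\cha(\ell)=\Big\{(z_1,\dots,z_{n-1})\in (S^{d-1})^{n-1}\ \Big|\
\sum_{i<n}\ell_iz_i=\ell_ne_1\Big\}\, .
$$
It is invariant under the stabiliser $O(d-1)$ of $e_1$.

For $J\subset\unm$, write $\ell(J)=\sum_{j\in J}\ell_j$ and let $\bar J$ be the
complement of $J$. Call $J$ {\it short} if $\ell(J)<\ell(\bar J)$ and {\it long}
if $\ell(J)>\ell(\bar J)$. The vector $\ell$ is {\it generic} if every subset is
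short or long, in which case $\cha(\ell)$ is a closed manifold. It is
{\it dominated} if $\ell_n$ is a largest coordinate. Our purpose is to give a
simple proof of the main theorem of \cite{FHS2}.

\begin{thmA}[Farber, Hausmann and Sch\"utz]
For $d\geq 3$ and generic dominated $\ell,\ell'\in\bbr^n_{>0}$, the following
are equivalent.
\begin{enumerate}
\item[(a)] There is an $O(d-1)$-equivariant diffeomorphism
$\cha(\ell)\approx\cha(\ell')$.
\item[(b)] There is a graded ring isomorphism
$H^*(\cha(\ell);\bbz)\approx H^*(\cha(\ell');\bbz)$.
\item[(c)] There is a graded ring isomorphism
$H^*(\cha(\ell);\bbz_2)\approx H^*(\cha(\ell');\bbz_2)$.
\end{enumerate}
\end{thmA}

The planar prototype of this statement was conjectured by Walker \cite{Wa} and
established in \cite{FHS1,Sz}. The proof of Theorem~A in \cite{FHS2} uses Morse
functions on two manifolds, homology bases and their intersection numbers, and a
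comparison map built over a barycentric subdivision. It ends with Gubeladze's
solution of the isomorphism problem for monoid rings \cite{Gu}. Later proofs of
analogous theorems, by Farber and Fromm for free polygons \cite{FF} and by Franz
for big polygon spaces \cite{Fr}, need only one Morse--Bott function. They still
determine its indices, derive a homology basis from its perfectness, and
invoke~\cite{Gu}. See \cite[\S\,10.3]{Ha2} for a textbook account of the subject.

None of these ingredients is needed below. Our topological tools are the
K\"unneth formula, homotopy lifting, cellular homology, Poincar\'e--Lefschetz
duality and the flow of a vector field.

The argument keeps the three steps of \cite{FHS2}, and we prove all three. They
concern the family
$$
\shod(\ell)=\{J\subset\unmi\mid J\cup\{n\}\hbox{ is short}\}\, ,
$$
which is closed under taking subsets. The first step is standard
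\cite[Lemma~1.2]{Ha1}.

\begin{Lemma}\label{chamber}
If $\ell,\ell'$ are generic and a permutation of $\unmi$ carries $\shod(\ell)$
onto $\shod(\ell')$, then there is an $O(d-1)$-equivariant diffeomorphism
$\cha(\ell)\approx\cha(\ell')$.
\end{Lemma}

Let $R$ be a commutative ring. Let $X_i\in H^{d-1}((S^{d-1})^{n-1};R)$ be the
pull-back of the orientation class of the $i$-th factor. These classes have
square zero and commute up to sign. The products $X_J=\prod_{j\in J}X_j$, for
$J\subset\unmi$, taken in increasing order, form a basis of the cohomology. Put
$$
\Lambda_R(\ell)=H^*((S^{d-1})^{n-1};R)\big/\big(X_J\mid J\notin\shod(\ell)\big)\, .
$$
This algebra is a free $R$-module on the images of the $X_J$ with
$J\in\shod(\ell)$. The second step is Theorem~B of \cite{FHS2}, here with
arbitrary coefficients.

\begin{thmB}
For $d\geq 3$ and $\ell$ generic and dominated, restriction to $\cha(\ell)$
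induces an isomorphism from $\Lambda_R(\ell)$ onto the subring
$H^{(d-1)*}(\cha(\ell);R)$ formed by the degrees divisible by $d-1$.
\end{thmB}

The third step is the only case of the isomorphism problem that we need.

\begin{Lemma}\label{rigid}
Let $\bbf$ be a field. If $\Lambda_\bbf(\ell)$ and $\Lambda_\bbf(\ell')$ are
isomorphic graded $\bbf$-algebras, then a permutation of $\unmi$ carries
$\shod(\ell)$ onto $\shod(\ell')$.
\end{Lemma}

Theorem~A follows at once. Clearly (a) implies (b) and (c). By Theorem~B and the
identity $\Lambda_{\bbz_2}=\Lambda_\bbz\otimes\bbz_2$, each of (b) and (c) gives
a graded isomorphism $\Lambda_{\bbz_2}(\ell)\approx\Lambda_{\bbz_2}(\ell')$.
Lemmas~\ref{rigid} and~\ref{chamber} then give~(a).

Section~\ref{S.compl} describes the complement of the chain space. Theorem~B is
deduced in Section~\ref{S.B}, and the two lemmas are proved in
Section~\ref{S.lemmas}. Section~\ref{S.comm} records two by-products and the
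origins of the ideas used.

\section{The complement of the chain space}\label{S.compl}

Let $\ell$ be generic. Put $p=-e_1$ and
$$
Z=\{z\in(S^{d-1})^n\mid z_n=p\}\approx(S^{d-1})^{n-1}\, ,\qquad
F(z)=\sum_{i=1}^n\ell_iz_i\, .
$$
Then $\calc=\cha(\ell)$ is the zero set of $F$ in $Z$. We regard $z$ as a map
$\unm\to S^{d-1}$ and define
$$
W=\{z\in Z\mid z\hbox{ is constant on some long subset}\}\, .
$$
If $z$ takes the value $u$ on a long subset $J$, then
$\langle F(z),u\rangle\geq\ell(J)-\ell(\bar J)>0$. Thus $W\subset Z-\calc$.

\begin{Lemma}\label{collapse}
The inclusion $W\subset Z-\calc$ is a homotopy equivalence.
\end{Lemma}

\begin{proof}
We push all the $z_i$ towards the direction of $F(z)$. For $u\in S^{d-1}$ and
$t\geq 1$, let $h_{u,t}\colon S^{d-1}\to S^{d-1}$ move a point at angle $\theta$
from $-u$, along its meridian from $-u$ to $u$, to the angle $\min(t\theta,\pi)$.
The point $h_{u,t}(x)$ is continuous in $(u,t,x)$, and
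$\langle h_{u,t}(x),u\rangle\geq\langle x,u\rangle$.

For $z\in Z-\calc$, put $u=F(z)/|F(z)|$ and $z^t_i=h_{u,t}(z_i)$ for
$1\leq i\leq n$. Then $z^1=z$, and $F(z^t)\neq 0$ because
$$
\langle F(z^t),u\rangle\geq\langle F(z),u\rangle>0\, .
$$
Fix $\varepsilon\in(0,\pi/2)$ such that $\ell(K)\cos\varepsilon>\ell(\bar K)$ for
every long $K$, and let $T=\pi/\varepsilon$. If $K$ is the set of those $i$ for
which $z_i$ is at angle less than $\varepsilon$ from $-u$, then
$$
0<\langle F(z),u\rangle\leq\ell(\bar K)-\ell(K)\cos\varepsilon\, .
$$
So $K$ is not long, and by genericity $\bar K$ is long. On $\bar K$, the
configuration $z^T$ has the constant value $u$.

It remains to rotate $z_n^t$ back to $p$. Homotopy lifting for the bundle
$SO(d)\to S^{d-1}$, $g\mapsto gp$, provides rotations $g_t(z)$, continuous in
$(z,t)$, with $g_1(z)={\rm id}$ and $g_t(z)p=z^t_n$. Then
$\Phi_t(z)=g_t(z)^{-1}z^t$, for $1\leq t\leq T$, is a homotopy of $Z-\calc$ from
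the identity to a map with image in $W$. Equal coordinates stay equal, so
$\Phi_t(W)\subset W$ for all $t$. Hence $\Phi_T$ is a homotopy inverse of the
inclusion.
\end{proof}

\begin{Lemma}\label{cells}
The space $W$ is a CW-complex with one cell of dimension $(n-|J|)(d-1)$ for each
long subset $J$.
\end{Lemma}

\begin{proof}
Any two long subsets meet, so each $z\in W$ has exactly one long fibre
$z^{-1}(u)$. Let $E_J$ be the set of those $z$ for which this fibre is $J$. The
sets $E_J$ partition $W$.

Let $D$ be the closed $(d-1)$-disc. Let $\chi\colon D\to S^{d-1}$ send
$\partial D$ to $p$ and the interior homeomorphically onto $S^{d-1}-\{p\}$. As
$D$ is contractible, there is a map $g\colon D\to SO(d)$ with $g(a)p=\chi(a)$.
Define a map $D^{\bar J}\to W$, $(a_i)_{i\notin J}\mapsto z$, by $z_n=p$ and
$$
\begin{array}{lll}
z_j=p\quad(j\in J), & z_i=\chi(a_i)\quad(i\notin J), & \hbox{if } n\in J\, ;\\[1mm]
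z_j=\chi(a_n)\quad(j\in J), & z_i=g(a_n)\chi(a_i)\quad(i\notin J,\ i<n), &
\hbox{if } n\notin J\, .
\end{array}
$$
In both cases, $a_i\in\partial D$ exactly when $z_i$ equals the value of $z$ on
$J$. The boundary of the disc $D^{\bar J}$ thus goes into the sets $E_K$ with
$K\supsetneq J$. Its interior goes bijectively, hence by compactness of
$D^{\bar J}$ homeomorphically, onto $E_J$. These are the required characteristic
maps.
\end{proof}

\section{Proof of Theorem B}\label{S.B}

Coefficients are in $R$, and $N=(n-1)(d-1)$ is the dimension of the oriented
manifold $Z$. For a closed submanifold $M\subset Z$, Poincar\'e--Lefschetz duality
$H^k(Z,M)\approx H_{N-k}(Z-M)$ \cite[\S\,VI.8]{Br} turns the cohomology sequence
of the pair into an exact sequence
\begin{equation}\label{dual}
\cdots\to H_{N-k}(Z-M)\to H^k(Z)\to H^k(M)\to H_{N-k-1}(Z-M)\to\cdots
\end{equation}
The first map shown is the inclusion into $Z$ followed by Poincar\'e duality, and
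the second is restriction. Let $k$ be a multiple of $d-1$. We must show that
$H^k(Z)\to H^k(\calc)$ is onto, with kernel spanned by the $X_J$ of degree $k$
with $J\notin\shod(\ell)$.

\medskip\noindent{\it Restriction is onto.}
As $d\geq 3$, the number $N-k-1$ is not a multiple of $d-1$. By
Lemmas~\ref{collapse} and~\ref{cells}, $H_{N-k-1}(Z-\calc)=0$. Now
apply~\eqref{dual}.

\medskip\noindent{\it If $J\notin\shod(\ell)$, then $X_J$ vanishes on $\calc$.}
The class $X_J$ is pulled back from the top class of $(S^{d-1})^J$, which
vanishes on the complement of a point. The projection of $\calc$ to
$(S^{d-1})^J$ misses the point $(p,\dots,p)$, because $J\cup\{n\}$ is long and
$\calc\cap W=\emptyset$.

\medskip\noindent{\it There are no other relations.}
Suppose that $\alpha=\sum c_IX_I\in H^k(Z)$ vanishes on $\calc$. Let
$J\in\shod(\ell)$ with $|J|(d-1)=k$. Choose {\it distinct} points $p_1,\dots,p_n$
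of $S^{d-1}$ with $p_n=p$, and put
$$
P_J=\{z\in Z\mid z_i=p_i\hbox{ for all }i\notin J\}\approx(S^{d-1})^J\, .
$$
If $z\in P_J$ is constant on $K\subset\unm$, then at most one element of $K$ lies
outside $J$. Since $\ell$ is dominated, $\ell(K)\leq\ell(J)+\ell_n$, so $K$ is
short. Therefore $W\subset Z-P_J$.

By \eqref{dual} for $M=\calc$, the Poincar\'e dual of $\alpha$ comes from
$H_*(Z-\calc)$. By Lemma~\ref{collapse} it comes from $H_*(W)$, and so from
$H_*(Z-P_J)$. By \eqref{dual} for $M=P_J$, the class $\alpha$ vanishes on $P_J$.
But its restriction to $P_J$ is $c_J$ times the top class. Hence $c_J=0$. \qed

\section{Proofs of Lemmas~\ref{chamber} and~\ref{rigid}}\label{S.lemmas}

\begin{proof}[Proof of Lemma~\ref{chamber}]
Permuting the first $n-1$ coordinates is an equivariant diffeomorphism, so we may
assume that $\shod(\ell)=\shod(\ell')$. Passing to complements shows that $\ell$
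and $\ell'$ have the same short subsets. Thus $\ell^t=(1-t)\ell+t\ell'$ is
generic for $0\leq t\leq 1$.

At $z\in\cha(\ell^t)$, the differential of $z\mapsto\sum_{i<n}\ell^t_iz_i$ has
image $z_1^\perp+\dots+z_{n-1}^\perp$. This is $\bbr^d$ unless all the $z_i$ are
parallel. They would then all be $\pm e_1$, which genericity forbids. So
$\{(z,t)\mid z\in\cha(\ell^t)\}$ is a compact cobordism from $\cha(\ell)$ to
$\cha(\ell')$ on which $t$ is a submersion. For an $O(d-1)$-invariant metric, the
flow of $\nabla t/|\nabla t|^2$ gives the required diffeomorphism.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{rigid}]
Renumber so that $\ell_1\leq\dots\leq\ell_{n-1}$, and likewise for $\ell'$. Let
$x_i$ be the image of $X_i$ in $\Lambda_\bbf(\ell)$. The nonzero $x_i$ are then
$x_1,\dots,x_r$ for some $r\geq 0$. They form a basis in degree $d-1$, and every
member of $\shod(\ell)$ lies in $\{1,\dots,r\}$.

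Call a basis $y_1,\dots,y_r$ in degree $d-1$ {\it triangular} if the first nonzero
coordinate of each $y_j$ in the basis $(x_i)$ is the $j$-th. For such a basis and
$J\subset\{1,\dots,r\}$, we claim that
\begin{equation}\label{tri}
\prod_{j\in J}y_j\neq 0\iff J\in\shod(\ell)\, .
\end{equation}
Indeed, since $x_i^2=0$, the product expands into multiples of the monomials
$x_{f(J)}$, where $f\colon J\to\{1,\dots,r\}$ is injective and $f(j)\geq j$ for
all $j$. As $\ell(f(J))\geq\ell(J)$, all these monomials vanish when
$J\notin\shod(\ell)$. When $J\in\shod(\ell)$, the basis element $x_J$ has nonzero
coefficient, because only the identity satisfies $f(J)=J$. This
proves~\eqref{tri}.

Identify the two algebras by the given isomorphism. Then $\ell'$ provides a
second basis $x'_1,\dots,x'_r$ in degree $d-1$. For each $i$, choose
$$
y_i\in x_i+{\rm span}(x_{i+1},\dots,x_r)
$$
whose first nonzero coordinate in the basis $(x'_j)$ comes as late as possible,
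say in position $\sigma(i)$. If $\sigma(i)=\sigma(j)$ with $i<j$, then
subtracting a multiple of $y_j$ from $y_i$ would improve the choice of $y_i$. So
$\sigma$ is a permutation. The basis $(y_i)$ is triangular for $\ell$ and, once
reordered by $\sigma$, also for $\ell'$. Applying \eqref{tri} twice, we get
$J\in\shod(\ell)\iff\sigma(J)\in\shod(\ell')$. Finally, extend $\sigma$ by the
identity to $\unmi$.
\end{proof}

\section{Comments}\label{S.comm}

\begin{ccote}
In Theorem~A, any nonzero commutative ring $R$ may replace $\bbz_2$. The question
of other coefficients is raised in \cite[\S\,5]{FHS2}. By Theorem~B, an
isomorphism of cohomology rings gives a graded ring isomorphism
$\Lambda_R(\ell)\approx\Lambda_R(\ell')$. If these rings are zero, both chain
spaces are empty. Otherwise the isomorphism restricts to an automorphism of $R$
in degree $0$. Composing with the inverse of this automorphism, acting on
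coefficients, makes it $R$-linear. Now reduce modulo a maximal ideal and apply
Lemmas~\ref{rigid} and~\ref{chamber}.
\end{ccote}

\begin{ccote}
The additive computation of \cite[\S\,2]{FHS2} was not needed, but it also
follows. Under the hypotheses of Theorem~B, with $R=\bbz$ and $k=s(d-1)$,
sequence~\eqref{dual} reads
$$
0\to H^{k-1}(\calc)\to H_{N-k}(W)\to H^k(Z)\to H^k(\calc)\to 0\, .
$$
By Lemma~\ref{cells} and Theorem~B, $H^{k-1}(\calc)$ is free, and its rank is the
number of long subsets of $\unmi$ with $s+1$ elements. In degrees other than $0$
and $-1$ modulo $d-1$, the cohomology of $\calc$ vanishes by~\eqref{dual}.
\end{ccote}

\begin{ccote}
Studying $\calc$ through its complement, by duality and by means of the
submanifolds on which a long subset of the $z_i$ coincide, is the method of
\cite{FS,FHS1,FHS2}. There these submanifolds are shown to give a homology basis
by Morse theory, whereas Lemma~\ref{collapse} deforms the complement into their
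union. Moving a base point to separate two cycles, and using domination to
exchange an index with $n$, are ideas from \cite[\S\,1]{FHS2} and
\cite[\S\,4]{FF}. The choice of $P_J$ combines them. The set $Z-W$ consists of
stable weighted configurations, whose relation to closed polygons through the
conformal barycentre is due to Douady and Earle \cite{DE} and to Kapovich and
Millson \cite{KM}. Lemma~\ref{collapse} is an elementary counterpart of that
relation for the complements.
\end{ccote}

\begin{ccote}
Lemma~\ref{rigid} is much easier than the general theorem of \cite{Gu} because
$\shod(\ell)$ is a shifted complex. Its proof joins two classical facts. One is
the invariance of a shifted complex under triangular changes of basis, familiar
from algebraic shifting \cite{BK}. The other is the existence of a basis adapted
to two complete flags, that is, the Bruhat decomposition.
\end{ccote}

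\end{document}
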